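\documentclass[aps,pre,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Everlasting interaction-induced current-reversals in driven lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Coulomb interactions can reverse the directed current in a driven lattice infinitely often, at prescribed times and with prescribed magnitudes. For any periodic sequence of rational velocities and a general initial ensemble, we construct a periodic lattice of harmonically oscillating Gaussian barriers in which, with probability arbitrarily close to one, all particles follow this sequence in synchrony forever. The interaction, which may be arbitrarily weak, carries them from one regular island of the single-particle phase space to the next. When it is switched off, the current keeps its present value. We also show that only periodic sequences can be followed in this way.
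\end{abstract}
\maketitle

\paragraph*{Introduction}
A lattice that is driven periodically in time can transport particles without any net force, provided certain symmetries are broken \cite{flach}. In Hamiltonian ratchets the resulting directed current (DC) is governed by the regular and chaotic parts of the single-particle phase space (SPPS) \cite{schanz}, which can be shaped by site-dependent driving phases \cite{petri}. Most current-reversals appear when a parameter is varied \cite{mateos} or changed from outside during the evolution \cite{arzola,freeze}. For stochastic lattice gases, conditions for reversals have recently been derived from particle-hole symmetry \cite{wolf}.

Liebchen, Diakonos and Schmelcher \cite{lds} discovered that a DC can also reverse by itself. In simulations of $80$ charges between oscillating Gaussian barriers they found one or two reversals, accompanied by synchronized motion and a faster current. They traced this to particles entering regular regions of the SPPS, and suggested that reversals could be designed through the SPPS. Later simulations without interactions produced a reversal by dimensional coupling \cite{dim}, and two reversals by superimposing one spatially localized lattice for each \cite{multi}. To our knowledge, it has remained open how many reversals interactions can cause in a strictly periodic Hamiltonian lattice, and whether they can persist for all times.

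Here we answer both questions for the Hamiltonian of Ref.~\cite{lds}, changing only the spacing and the phases of the barriers. Interactions can cause infinitely many reversals in any periodic pattern, while the noninteracting current never changes. The result is an existence theorem, and the lattices have very many barriers per unit cell.

The construction draws on several known ideas. Permutations of phase-space cells go back to Lax \cite{lax}, and Kazandjian, Pozzoli and Sigalotti \cite{kps} approximate them with time-dependent potentials to steer densities over finite times. Berger and Turaev \cite{bt} approximate Hamiltonian maps by products of shears. We also use the lenses of matter-wave Fourier optics \cite{murthy} and the principle of the spin echo \cite{hahn}. The new step is a transfer between islands which requires an interaction force, yet leaves almost no trace of its size or sign. This makes the many-particle dynamics nearly integrable.

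\paragraph*{Setup}
We consider $N\ge2$ particles with the Hamiltonian
\begin{align}
H&=\sum_{i=1}^N\Big[\frac{p_i^2}{2}+U(x_i,t)\Big]+\alpha W(x),\nonumber\\
U(x,t)&=\sum_{j\in\mathbb Z}e^{-[x-jL-\cos(t+\phi_j)]^2},\label{ham}
\end{align}
where $W=\sum_{k<i}|x_i-x_k|^{-1}$. As in Ref.~\cite{lds}, the mass and the height, width, amplitude and frequency of the barriers all equal one, so that $T=2\pi$. By a \emph{lattice} we mean a choice of an integer $n$, the spacing $L=2\pi/n$ and phases with $\phi_{j+n}=\phi_j$ modulo $2\pi$. The DC in the $k$-th period is
\begin{equation}
J_k=\frac1{NT}\sum_{i=1}^N\big[x_i(kT)-x_i((k-1)T)\big].
\end{equation}

We call a probability distribution of initial conditions an \emph{admissible ensemble} if
\begin{enumerate}
\item[(i)] almost surely the positions are distinct and $\partial_iW\neq0$ for all $i$;
\item[(ii)] given the positions, the velocities have a joint density.
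\end{enumerate}
Since $\partial_i^2W>0$, every ensemble with a phase-space density is admissible. So is the ensemble of Ref.~\cite{lds}, an equidistant chain with random velocities and $N=80$, because in such a chain $\partial_iW$ vanishes only if $i-1=N-i$.

Below, ``smooth convergence'' means uniform convergence of the derivatives of every fixed order.

\paragraph*{Everlasting current-reversals}
Our main result is the following.

\begin{theorem}\label{main}
Fix $N\ge2$, an admissible ensemble, numbers $0<\alpha_-\le\alpha_+$ and $\varepsilon>0$, and a periodic sequence $c_0,c_1,\dots$ of rational numbers. There is one lattice such that, for every $\alpha\in[\alpha_-,\alpha_+]$, with probability at least $1-\varepsilon$ the following statements hold simultaneously for all particles $i$ and all integers $k\ge0$.

(a) The momenta $p_i(kT)$ stay bounded, and
\begin{equation}\label{follow}
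\big|x_i(kT)-x_i(0)-T(c_1+\dots+c_k)\big|<\varepsilon .
\end{equation}

(b) At time $kT$ the particle lies in a regular island of the SPPS with drift velocity $c_k$. If the interaction is switched off at that time, then for all integers $l\ge0$
\begin{equation}\label{frozen}
\big|x_i((k+l)T)-x_i(kT)-lTc_k\big|<\varepsilon .
\end{equation}
\end{theorem}

By (a), $|J_k-c_k|<2\varepsilon/T$ for all $k\ge1$. If the sequence takes both signs and $\varepsilon$ is small, the DC therefore reverses infinitely often, without damping. Statement (b) with $k=0$ shows that the same initial conditions carry the constant current $c_0$ when $\alpha=0$. For $k>0$ it shows that the interaction is needed for every reversal, and does not merely start the sequence.

As an example, take the ensemble of Ref.~\cite{lds} and the range $0.8\le\alpha\le8$. Let $c_k$ alternate between $1000$ terms equal to $-1/4$ and $1000$ terms equal to $10$. Without interaction all particles drift with velocity $-1/4$ forever. With interaction they all turn around every $1000$ periods, and the reversed current is forty times faster. The average over $125$ realizations, which is the observable of Ref.~\cite{lds}, does the same with probability at least $1-125\varepsilon$.

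The periodicity assumption cannot be removed.

\begin{theorem}\label{conv}
Let $U$ be any smooth potential that is periodic in $x$ and $T$-periodic in $t$, and let $\alpha\ge0$. Let $c_1,c_2,\dots$ be a sequence whose distinct values differ by at least $4\varepsilon/T$. If (a) holds on a set of initial conditions of positive volume, then the sequence is periodic.
\end{theorem}

\paragraph*{Island transfer mechanism}
We first describe an idealized period map, and begin by fixing the constants.

Choose a compact set $C$ of configurations satisfying (i), and a number $R$, such that $x\in C$ and $\max_i|p_i|\le R$ with probability above $1-\varepsilon/2$. For small $d>0$, condition (i) also holds on the closed $d$-neighborhood $C'$ of $C$ in the maximum norm. Let
\[
f_i(x)=-\pi\alpha\,\partial_iW(x)
\]
be the Coulomb impulse during half a period. By compactness there are $0<\eta\le1/2$ and $B$ with
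\begin{equation}\label{window}
3\eta\le|f_i(x)|\le B\eta
\end{equation}
for all $i$, all $\alpha\in[\alpha_-,\alpha_+]$ and all $x$ in $C'$ or a rigid translate of it.

By (ii) and absolute continuity, there is $\delta_1>0$ such that any set of initial conditions whose velocity sections all have volume below $\delta_1$ has probability below $\varepsilon/4$. Fix $0<\delta<1/2$ with
\begin{equation}\label{delta}
N\delta<\varepsilon/4,\qquad (2N+1)(2R+2)^N\delta<\delta_1 .
\end{equation}

Divide the $(x,p)$ plane into columns of width $2\xi$ and rows of height $2\eta$. In the tile with column center $\bar x$ and row number $r$ we write
\[
x=\bar x+\xi u,\qquad p=\eta(2r+w),\qquad |u|,|w|\le1 .
\]
We require that $2\xi<\min(d,\varepsilon)$ and that $2\pi$ and all $Tc_k$ be multiples of $2\xi$. Arbitrarily small such $\xi$ exist because the $c_k$ are rational. The value of $\xi$ and the offset of the columns will be chosen at the end of the proof.

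Let $M$ be the period of the sequence times a common denominator of its terms. Then each $Mc_k$ and the sum $c_1+\dots+c_M$ are integers. Call the smallest set of rows $|r|\le r_0$ that covers $[-R,R]$ block $0$, and stack blocks $1,\dots,M-1$ of the same size above it. Let $\lambda(r)$ be the block containing row $r$. Let $r^+$ be the corresponding row of the next block, where block $M-1$ is followed by block $0$.

Inside a tile we use the function
\begin{equation}
h(u,w)=u^2+w^{2q},
\end{equation}
with an integer $q\ge2$ so large that $e_1:=h(1-\delta,1-\delta)<1$. Put $e_0=\delta^{2q}$ and fix $e_1<e_2<e_3<e_4<1$. Choose $\rho<1$ with $\{h\le e_4\}\subset(-\rho,\rho)^2$. Let $\Theta$ be the time-one map of $\dot u=qw^{2q-1}$, $\dot w=-u$, the flow with Hamiltonian $h/2$.

One ideal period consists of the following steps.
\begin{enumerate}
\item[0.] \emph{Advance.} Move every particle by one column.
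\item[1.] \emph{Spread.} For $|w|\le\rho$, map $p=\eta(2r+w)$ to $Dr+\eta w$, where $D=(2B+3)\eta$. Now write $p=Dr+\zeta$. Each row has a central band $|\zeta|\le\rho\eta$ and two side bands $2\eta\le|\zeta|\le(B+1)\eta$. All these bands are disjoint.
\item[2.] \emph{Hold.} Keep the positions fixed for half a period, so that $p_i\mapsto p_i+f_i(x)$.
\item[3.] \emph{Switch.} On all bands, map $(u,\zeta)\mapsto(-u,-\zeta)$. On the side bands, also replace $r$ by $r^+$.
\item[4.] \emph{Hold} again.
\item[5.] \emph{Pack and transport.} On the central bands, map $u\mapsto-u$ and $Dr+\zeta\mapsto2\eta r-\zeta$. Displace the column by $Tc_{\lambda(r)}-2\xi$.
\item[6.] \emph{Twist.} Apply $\Theta$ in every tile.
\end{enumerate}

A particle without interaction remains in a central band. It keeps its row, its column moves by $Tc_{\lambda(r)}$, and $(u,w)$ is mapped by $\Theta$.

Now let $N$ interacting particles start in block $\lambda$ with $h(u_i,w_i)\le e_4$, and let their vector $\bar x$ of column centers lie within $\xi$ of a translate of $C$. We call such a state \emph{prepared}. After step 2,
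\[
\zeta_i=\eta w_i+f_i(\bar x+\xi u).
\]
By Eq.~(\ref{window}), every particle is in the interior of a side band, whatever the size and sign of its force. Step 3 therefore moves all particles to the next block. Step 4 is the echo. It gives $\zeta_i=-\eta(w_i+g_i)$, where
\begin{equation}
g_i(u)=\big[f_i(\bar x+\xi u)-f_i(\bar x-\xi u)\big]/\eta .
\end{equation}
This function and each of its derivatives are $O(\xi)$, uniformly in $\bar x$ and $\alpha$. For small $\xi$ all particles are thus back in the interior of the central bands, and the whole period acts as
\begin{align}
r_i&\mapsto r_i^+,\qquad \bar x_i\mapsto\bar x_i+Tc_{\lambda+1},\nonumber\\
(u_i,w_i)&\mapsto\Theta\big(u_i,w_i+g_i(u)\big).\label{ideal}
\end{align}

\paragraph*{Realization by oscillating barriers}
We now show that Eq.~(\ref{ham}) can reproduce this behavior.

\begin{proposition}\label{real}
Fix an integer $s$ and $\gamma>0$. For all sufficiently small $\xi$ as above and any offset of the columns, there is a lattice with the following properties.

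For all $\alpha\in[\alpha_-,\alpha_+]$ and all prepared states, one period changes rows and columns as in Eq.~(\ref{ideal}). The map of the tile coordinates is $\gamma$-close in $C^s$ to $\Theta\times\dots\times\Theta$.

A single particle with $h\le e_4$ in any of the blocks keeps its row and moves its column by $Tc_{\lambda(r)}$. The map of its tile coordinates is $\gamma$-close in $C^s$ to $\Theta$.
\end{proposition}

\emph{Proof.} Take $\xi$ so small that the map (\ref{ideal}) is $\gamma/2$-close to the product map, and keep it fixed. It suffices to obtain the ideal maps as smooth limits of period maps of lattices. Modulo a common translation by $2\pi$ there are finitely many choices of tiles, and $\alpha$ lies in a compact set, so all limits below are uniform.

We repeatedly use a consequence of Gronwall's inequality. If Hamiltonians converge in $L^1(dt;C^{s'})$ for every $s'$ near a compact family of orbits, then their flows converge smoothly, uniformly in time.

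\emph{(1) Kicks and flights.} For the moment we allow free flights, static potentials and instantaneous kicks, all smooth and $2\xi$-periodic in $x$. We specify them only on closed parts of a column. They can always be extended to a periodic potential on the unused remainder. We first consider one particle.

Let $y=x-\bar x$, let $\rho<\rho'<1$, and let $\sigma>0$ be small. A lens is the kick $p\mapsto p-y/\sigma$ on $|y|\le\rho'\xi$. A lens, a flight of duration $\sigma$ and another lens give exactly
\begin{equation}
Q:(y,p)\mapsto(X,P)=(\sigma p,-y/\sigma),\qquad Q^2=-1 .
\end{equation}
During $Q$ the position interpolates linearly between its initial and final values. After $Q$, disjoint momentum bands occupy disjoint spatial segments and can be addressed separately.

Step 0 is a kick by $2\xi/\sigma$ on $|y|\le\rho'\xi$, a flight of duration $\sigma$ and the opposite kick. The result is $(x,p)\mapsto(x+2\xi+\sigma p,p)$.

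Steps 1, 3 and 5 have a common form. On finitely many disjoint closed bands $A_\nu$ they map $(y,p)\mapsto\pm(y,p+b_\nu)$ and displace the column by a multiple $\Delta_\nu$ of $2\xi$. The sign is the same for all bands, and the sets $A_\nu+b_\nu$ are disjoint. To realize this, apply $Q$ and kick by $(\sigma b_\nu+\Delta_\nu)/\sigma^3$ on the segment $\sigma A_\nu$. Fly for a time $\sigma^3$, and undo the kick on a slight enlargement of $\sigma(A_\nu+b_\nu)$. This is possible because the additional displacement $\sigma^3P=O(\sigma^2)$ is smaller than the gaps between the segments, which are of order $\sigma$. In the new column the state is now
\[
Q(y,\,p+b_\nu-\sigma y).
\]
A final $Q^3$ or $Q$ gives the required map with sign $+$ or $-$, respectively, up to a linear error $O(\sigma)$.

For step 6 apply $Q$, so that $X=\sigma\eta(2r+w)$ and $P=-\xi u/\sigma$. Switch on the static potential $\xi^2w^{2q}/(2\sigma^2)$ on each segment $|w|\le\rho$. The equations of motion are
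\[
(\dot u,\dot w)=\frac{\xi}{\sigma^2\eta}\,\big(qw^{2q-1},-u\big).
\]
After a time $\sigma^2\eta/\xi$, apply $Q^3$. The result is exactly $\Theta$.

For a hold, fly for a short time $\tau$, apply $Q$, kick by $\tau X/\sigma^2$ and apply $Q^3$. The state goes through
\[
(y,p)\mapsto(y+\tau p,p)\mapsto Q(y+\tau p,p)\mapsto Q(y,p)\mapsto(y,p).
\]
Repeat this $\ell=\lceil\sigma^{-1/2}\rceil$ times. Add a flight of duration $\sigma$ at both ends of the period, and choose $\tau$ so that the total duration is $T$. As $\sigma\to0$, we have $\tau\to0$ and $\ell\tau\to\pi$. Everything except the flights of duration $\tau$ takes a total time $O(\sqrt\sigma)$.

\emph{(2) The interaction.} Let $x(t;z)$ be the position during one of the steps of a noninteracting particle that begins the step at $z$. The interacting flow is the noninteracting flow composed with the flow of the Hamiltonian
\begin{equation}\label{picture}
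\alpha W\big(x(t;z_1),\dots,x(t;z_N)\big).
\end{equation}
The formulas in (1) show that all $z$-derivatives of $x(t;z)$ stay bounded as $\sigma\to0$. Only momenta become large, and they do not enter Eq.~(\ref{picture}).

Each particle also stays inside its column, if we let the columns move along during the transport flights. All $N$ columns move equally, because the particles belong to the same block. The configuration thus remains in a translate of $C'$, and Eq.~(\ref{picture}) is bounded with all its $z$-derivatives.

In steps 0, 1, 3, 5 and 6 the duration tends to zero, so the flow of Eq.~(\ref{picture}) tends smoothly to the identity. In a hold, $x(t;z)$ differs from the initial position by $O(\tau)$, with all derivatives, except during a total time $O(\sqrt\sigma)$. Hence Eq.~(\ref{picture}) tends to $\alpha W(x)$ in $L^1(dt;C^{s'})$, and its flow tends to $p_i\mapsto p_i+f_i(x)$. The period maps therefore converge smoothly to the ideal ones. We fix a sufficiently small $\sigma$.

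\emph{(3) Smoothing in time.} Let $U_0$ be the potential just constructed, kicks included, and let $A(x,t)=\int_0^t\partial_xU_0\,dt'$. In the momenta $\tilde p_i=p_i+A(x_i,t)$ the Hamiltonian is
\[
\textstyle\sum_i[\tilde p_i-A(x_i,t)]^2/2+\alpha W .
\]
Convolve $U_0$ in time with a narrow mollifier. The corresponding function $A$ stays bounded, converges in $L^1(dt;C^{s'})$, and is unchanged at $t=T$. We thus obtain a smooth periodic potential $U_1$ that approximates the period maps, and the positions at all intermediate times, as closely as we wish.

\emph{(4) Removing the time average.} Phase shifts cannot alter the time average of the potential in Eq.~(\ref{ham}). Step 0 was included for this reason. During its flight, the empty gaps between the columns sweep over a full spatial period. They trace out an open strip in the $(x,t)$ plane that meets every line $x=\mathrm{const}$ and is avoided by all orbits under consideration.

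A partition of unity gives a smooth periodic function $\chi$, supported in this strip, with $\int_0^T\chi(x,t)\,dt=1$ for all $x$. The potential
\[
U_2(x,t)=U_1(x,t)-\chi(x,t)\int_0^TU_1(x,t')\,dt'
\]
has zero time average and leaves our orbits unchanged. Terms independent of $x$ exert no force. After truncating the Fourier series, it therefore remains to approximate a real trigonometric polynomial
\[
U_3=\sum_{k\ne0,\;l\ne0}\hat U_{kl}\,e^{i(kx+lt)} .
\]

\emph{(5) Choosing the phases.} The periodized barrier $G(x,t)=\sum_je^{-(x-2\pi j-\cos t)^2}$ has the Fourier coefficients
\[
\hat G_{kl}=\frac{(-i)^l}{2\sqrt\pi}\,e^{-k^2/4}\,\mathcal J_l(k),
\]
where $\mathcal J_l$ is the Bessel function. By Siegel's theorem, the nonzero zeros of $\mathcal J_l$ are transcendental \cite{siegel}. Hence $\hat G_{kl}\ne0$ for $k\neq0$, and
\[
\psi(y,\theta)=\sum_{k,l}\frac{\hat U_{kl}}{il\,\hat G_{kl}}\,e^{i(ky-l\theta)}
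\]
is a real trigonometric polynomial. For an integer $K$ put $n=K^2$, $y_j=2\pi j/n$, $\theta_j=2\pi j/K$ and
\begin{equation}
\phi_j=\theta_j+\psi(y_j,\theta_j)/n .
\end{equation}
These phases are $n$-periodic modulo $2\pi$. Taylor expansion of Eq.~(\ref{ham}) gives, in every $C^{s'}$,
\begin{align}
U={}&\sum_{j=1}^nG(x-y_j,t+\theta_j)+O(1/n)\nonumber\\
&+\frac1n\sum_{j=1}^n\psi(y_j,\theta_j)\,\partial_tG(x-y_j,t+\theta_j).\label{sums}
\end{align}

The mean of $e^{i(ky_j+l\theta_j)}$ over $j$ vanishes unless $K^2$ divides $k+lK$. For $(k,l)\ne(0,0)$ this requires $\max(|k|,|l|)\ge K$. As is familiar from lattice quadrature rules, the mean of a smooth function over the points $(y_j,\theta_j)$ therefore approaches its mean over the torus faster than any power of $1/K$.

The first sum in Eq.~(\ref{sums}) is thus the constant $n\hat G_{00}$, up to an error that tends smoothly to zero. The last term tends smoothly to the torus mean of $\psi(y,\theta)\,\partial_tG(x-y,t+\theta)$, which equals $U_3(x,t)$. The forces, and with them the period maps, converge smoothly as $K\to\infty$. \hfill$\square$

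\paragraph*{Stability for all times}
To exclude an accumulation of the remaining errors, we use the Whitney-smooth KAM theorem of P\"oschel \cite{poschel}, proved for maps by Shang \cite{shang}. We need the following form of it.

\emph{Let $h_0(I)$ be real analytic with positive definite Hessian near a closed box $\Omega\subset\mathbb R^N$, and let $\Omega'$ be a closed box in its interior. For every $\kappa>0$ there are $s$ and $\gamma'>0$ with the following property. Suppose a smooth exact symplectic map is $\gamma'$-close in $C^s(\Omega\times\mathbb T^N)$ to $(I,\vartheta)\mapsto(I,\vartheta+\nabla h_0(I))$. Then there are a function $\tilde I$ on $\Omega'\times\mathbb T^N$, $\kappa$-close to $I$ in $C^1$, and a set $E\subset\mathbb R^N$ of volume below $\kappa$, such that every point with $\tilde I\notin E$ lies on an invariant torus. This torus is a graph over $\mathbb T^N$ on which $I$ varies by less than $\kappa$.}

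\emph{Proof of Theorem \ref{main}.} The action $I$ of $\Theta$ is the area enclosed by a level curve of $h$, divided by $2\pi$. Scaling gives $h\propto I^{2q/(q+1)}$, which has a positive second derivative because $q\ge2$. The KAM theorem thus applies to $h_0=\frac M2\sum_ih(I_i)$.

For $N$ particles we take $\Omega'$ to correspond to $e_0\le h_i\le e_1$, and $\Omega$ to $e_0/2\le h_i\le e_2$. For one particle we take boxes inside $e_2<h<e_3$. None of these data depend on $\xi$. We may therefore choose the remaining parameters in this order: $\kappa$, then $s$ and $\gamma$, then $\xi$ and the offset, and finally the lattice from Proposition \ref{real}.

For small $\gamma$, states with $h_i\le e_3$ keep $h_i<e_4$ for $M$ periods. The column centers move rigidly, so Proposition \ref{real} applies in each of these periods. Afterwards all rows are restored, and the columns have moved by a common multiple of $2\pi$. This holds both with and without interaction.

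The $M$-period map is therefore a return map of the tile coordinates. It is symplectic on a product of discs, hence exact. For small $\gamma$ it is $\gamma'$-close to the integrable map generated by $h_0$, uniformly in the tiles and in $\alpha$.

Consider first one particle. Every tile of the $M$ blocks contains an invariant curve of the return map that surrounds $\{h\le e_2\}$. Its interior is invariant as well, and forms a regular island. A particle in this island keeps its row forever, and its column moves by $Tc_{\lambda(r)}$ in every period.

Next consider a prepared state in block $0$ that lies on one of the $N$-particle tori. For small $\kappa$ and $\gamma$ it satisfies $h_i<e_2$ at all times $kT$. At time $kT$ the particles are then in block $k\bmod M$, inside the islands just found. Their columns have moved by exactly $T(c_1+\dots+c_k)$. Since a column has width $2\xi<\varepsilon$, statements (a) and (b) hold.

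It remains to estimate the probability of starting on such a torus. Averaged over the offset of the columns, the probability that some $|u_i|>1-\delta$ is at most $N\delta$. We choose an offset for which this bound holds.

Fix $u$ with all $|u_i|\le1-\delta$. On each of the $2^N$ boxes $\delta\le|w_i|\le1-\delta$ we have $e_0\le h_i\le e_1$. There the matrix $\partial I/\partial w$ is diagonal. Its entries have fixed signs and moduli at least $b_0>0$, where $b_0$ depends only on $\delta$ and $q$.

For small $\kappa$, the map $w\mapsto\tilde I$ is consequently injective on each box, with Jacobian at least $(b_0/2)^N$ in modulus. The points with $\tilde I\in E$ occupy at most a fraction $\kappa(2/b_0)^N$ of the cube $[-1,1]^N$, and we choose $\kappa$ so that this is below $\delta$. The complement of the boxes occupies at most a fraction $2N\delta$.

Block $0$ has height at most $2R+2$. For each such position $x\in C$, the exceptional velocities in this block therefore have volume below $\delta_1$, by Eq.~(\ref{delta}). The total probability of failure is at most $\varepsilon/2+N\delta+\varepsilon/4<\varepsilon$. \hfill$\square$

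\emph{Proof of Theorem \ref{conv}.} Identify states that differ by a common translation by a spatial period. Choose a bounded set $Z$ of positive volume on which (a) holds with a uniform bound on the momenta. By Eq.~(\ref{follow}), the interparticle distances at times $kT$ are also uniformly bounded. All images of $Z$ under the period map thus lie in one set of finite volume.

The period map is invertible and preserves volume. By Poincar\'e's recurrence argument, some $z\in Z$ is mapped to some $z'\in Z$ after $l\ge1$ periods. The displacement of a particle of $z'$ in period $k$ equals that of the same particle of $z$ in period $k+l$. By Eq.~(\ref{follow}), it differs by less than $2\varepsilon$ from both $Tc_k$ and $Tc_{k+l}$. Hence $|c_{k+l}-c_k|<4\varepsilon/T$, and so $c_{k+l}=c_k$ for all $k\ge1$. \hfill$\square$

\paragraph*{Discussion}
Theorem \ref{main} strengthens each of the effects reported in Ref.~\cite{lds}. The number of reversals is infinite, and their times and magnitudes can be prescribed. All particles move in synchrony inside regular islands, and the factor by which the interaction enhances the current is arbitrary. The interaction strength needs no tuning, since one lattice serves the whole interval $[\alpha_-,\alpha_+]$. The conditions in Proposition \ref{real} are open, so the result also survives sufficiently small changes of the $n$ phases.

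The way into the islands differs from that of Ref.~\cite{lds}. There, particles leave the chaotic sea through close collisions, which become rare as the cloud expands. Here the particles start in islands and never collide. The echo prevents the expansion, so the force that drives the transfer never decays. Theorem \ref{conv} shows that a chain which keeps its shape in this way has to repeat its pattern. In particular, if it reverses once, it reverses infinitely often.

The result has the following limits. The lattice depends on $N$, the ensemble, the range of $\alpha$, the sequence and $\varepsilon$. Its barriers overlap strongly, and we give no quantitative bound on their number. Velocities within a period can be much larger than the DC. We do not control the exceptional realizations of probability $\varepsilon$, so our statements concern individual realizations and finite sample averages rather than the exact expectation value. Finally, the theorem does not determine the asymptotics of the particular lattice with $L=10$ simulated in Ref.~\cite{lds}. With a view to experiments on cold ions, the main open question is how few barriers per unit cell suffice for everlasting reversals.

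\end{document}
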